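# One-photon formation of ultracold NaK₂ ground state molecules through a conical intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optical formation of ground-state NaK₂ from NaK + K, including the conical intersection between the states $1^2A'$ and $2^2A'$. The intersection opens a direct transition from the dissociation threshold to the lowest vibrational level. It needs one photon near 5 μm and no decaying intermediate level. We derive an exact sum rule for its strength, valid for any long-range potential and any nonadiabatic coupling. With an explicit error bound, the sum rule reduces the mean strength to the electronic gap and transition dipole moment near equilibrium. Model estimates of these two quantities give Rabi frequencies of 0.2–1.5 MHz at 1 kW/cm², multiplied by the square root of the short-range fraction of the initial state. We also prove that the strong Stokes lines to the local minimum proposed by Shammout *et al.* (arXiv:2508.18010) are forbidden by exchange symmetry, and we identify the allowed lines.

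## I. Introduction

Ultracold polar diatomic molecules are usually made by associating two atoms at a Feshbach resonance and then applying stimulated Raman adiabatic passage (STIRAP) [1]. The same sequence is being pursued for triatomic molecules. Weakly bound NaK₂ has been created [2], and photoassociation (PA) of NaK + K has been observed [3]. Transfer to the ground state is still listed as a prospect in a 2026 review [4].

The most detailed proposal is that of Shammout *et al.* [5], who computed the Stokes step from the excited state $3A'$ to the ground state $1A'$. They considered two targets: the level $n''=0$ at the global minimum, and the level $n''=22$ at a local minimum. They found the lines to the second about ten times stronger and recommended trying them first. The pump step and the effect of the $1A'/2A'$ conical intersection were left open.

A single photon would avoid the intermediate state. One-photon association has been proposed for diatomic molecules [6,7] and for weakly bound trimers [8]. These schemes use the permanent dipole moment. A direct transition to the lowest level is then a very high overtone and is correspondingly weak.

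Here we show that the intersection removes this obstacle. The state $2A'$ lies vertically above the ground level at about the energy of the NaK + K threshold, so threshold levels acquire the strength of an allowed electronic band. We use three established ideas: the symmetry change caused by an intersection [9,10], Sturmian eigenfunctions [11], and the reflection principle [12]. To our knowledge, the formation route, the threshold sum rule with its error bound, and the consequences for NaK₂ are new.

Section II presents the model and the sum rule. Section III treats the Stokes lines and the one-photon transition, and Section IV discusses an experiment. Equations (2)–(9) are derived within the stated model. The numbers in Sections III C and IV are estimates, since we report no new electronic structure calculation.

## II. Methodology

### A. Electronic structure data

We use the Jacobi coordinates $(R,r,\theta)$ of Ref. [5]. The body-fixed $z$ axis lies along the K–K vector $\mathbf r$, and the $y$ axis lies in the molecular plane. Table I lists our input. At $\theta=90^\circ$, the state $1A'$ is $A_1$ in the acute well and $B_2$ in the obtuse well [5,13]. The two cross along a seam, whose lowest point we identify with the minimum of $2A'$.

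**Table I.** Stationary points from Ref. [5]. Distances are in a.u. and energies in cm⁻¹.

| Point | $r_{\rm NaK_1}$ | $r_{\rm NaK_2}$ | $r$ | Energy |
|---|---|---|---|---|
| $1A'$ global minimum | 7.06 | 8.41 | 7.69 | 0 |
| $1A'$ saddle point ($A_1$) | 7.67 | 7.67 | 7.47 | 38 |
| $1A'$ local minimum ($B_2$) | 7.00 | 7.00 | 10.32 | 140 |
| $2A'$ minimum | 7.26 | 7.26 | 8.36 | 852 |

The lowest level lies at $E_0=101$ cm⁻¹. The NaK + K threshold lies at $7285-5252+62=2095$ cm⁻¹, where the last term is the zero-point energy of NaK. Their separation is $\Delta=1994$ cm⁻¹, with the uncertainty of about 100 cm⁻¹ quoted in Ref. [5].

With $Q$ denoting the mass-scaled Jacobi vectors, the Hamiltonian is

$$H=-\tfrac12\hbar^2\nabla_Q^2+V(Q). \tag{1}$$

Here $V$ is a bounded, real symmetric diabatic matrix that is smooth at compact geometries. Its two lowest eigenvectors $\phi_1,\phi_2$ are the states $1A',2A'$, with energies $V_1,V_2$ and gap $G=V_2-V_1$. Equation (1) contains both the geometric phase and the nonadiabatic coupling. As in Ref. [5], we omit spin-dependent interactions.

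### B. Exchange symmetry and line strengths

Exchange of the two K nuclei, $\mathbf r\to-\mathbf r$, commutes with the Hamiltonian and with the dipole operator. Its eigenvalue $s=\pm1$ is therefore conserved in every optical step.

The electronic Hamiltonian is the same operator before and after the exchange. Within a well that excludes the seam, a real and continuous electronic function is thus multiplied by a constant sign $\kappa$. At $\theta=90^\circ$ the exchange coincides with the twofold rotation about $y$. Hence $\kappa=+1$ for $A_1$ and $\kappa=-1$ for $B_2$.

Consider a $J=0$ level $\chi\phi''$ and a $J=1$ level of $e$ parity, $\sqrt3\,(f_y\hat e_y+f_z\hat e_z)_M\,\phi'$. The functions $\chi,f_y,f_z$ depend on $(R,r,\theta)$. Let $d_y,d_z$ be the components of the transition dipole moment (TDM). The orientational average of $(\hat e_\alpha)_M(\hat e_\beta)_{M'}$ in Cartesian components is $\delta_{\alpha\beta}\delta_{MM'}/3$. Summing over $M$ and the polarizations gives the line strength

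$$S=\Big|\int\chi\,(d_yf_y+d_zf_z)\,d\tau\Big|^2, \tag{2}$$

where $\theta$ runs from 0 to $180^\circ$.

The exchange sends $\theta\to\pi-\theta$, keeps $\hat e_y$ and reverses $\hat e_z$. The parities about $\theta=90^\circ$ are therefore:

| $\chi$ | $f_y$ | $f_z$ | $d_y$ | $d_z$ |
|---|---|---|---|---|
| $s''\kappa''$ | $s'\kappa'$ | $-s'\kappa'$ | $\kappa'\kappa''$ | $-\kappa'\kappa''$ |

The integrand of Eq. (2) has parity $s's''$, so $S$ vanishes unless $s'=s''$. The label $q$ of Ref. [5] refers to the nuclear function alone, with $(-1)^q$ the parity of $\chi$ or $f_z$. In terms of this label the selection rule is

$$(-1)^{\Delta q}=-\kappa'\kappa''. \tag{3}$$

### C. Sum rule for threshold levels

The initial state $\Psi$ is a weakly bound $J=0$ eigenstate of $H$ with components on both surfaces. The target is the $J=1$ level $\sqrt3(\hat e_\alpha)_M\chi_0\phi_1$, where $\chi_0$ is the lowest vibrational function of $V_1$. Exchange symmetry requires $\alpha=y$ for $s=+1$ and $\alpha=z$ for $s=-1$. We neglect Coriolis mixing in the target and cut off $\chi_0$ smoothly in its far tail, before the seam.

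The orientational average used for Eq. (2) now gives

$$S=|\langle\Psi|\Phi\rangle|^2,\qquad \Phi=\mu_\alpha\chi_0\phi_1=\Phi_1+\Phi_2. \tag{4}$$

Here $\mu_\alpha$ is the dipole matrix in the two-state space. The part $\Phi_1$, along $\phi_1$, arises from the permanent dipole moment. The part $\Phi_2=d^{12}_\alpha\chi_0\phi_2$ arises from the $1A'$–$2A'$ TDM.

The error in the well depth is far larger than the level spacing at threshold, so the surfaces cannot determine an individual $\Psi$. We therefore treat the depth as a parameter. Let $w(Q)$ be a continuous function of compact support that has the symmetries of $H$ and satisfies $0\le w\le1$. We take $w=1$ on a core region containing the support of $\chi_0$. Adding $\varepsilon w$ to $H$ shifts the well by $\varepsilon$, without changing the threshold or the target function.

Fix an energy $E$ just below threshold that is not an eigenvalue of $H$ itself, and set $\Delta=E-E_0$. Let $\varepsilon_k$ be the shifts for which $H+\varepsilon w$ has a normalized bound state $\Psi_k$ at $E$. Denote its line strength by $S_k$ and its short-range fraction by $Z_k=\langle\Psi_k|w|\Psi_k\rangle$. Appendix A proves the exact sum rule

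$$\sum_k\varepsilon_k^{\,n}\,\frac{S_k}{Z_k}=\langle\Phi|(E-H)^n|\Phi\rangle,\qquad n=0,1,2,\dots \tag{5}$$

The right side involves the potential only where $\chi_0$ is nonzero. No assumption is made about the long-range interaction, the nonadiabatic coupling or chaotic mixing.

## III. Results and discussion

### A. Stokes lines from the state $3A'$

The functions of $n''=0$ and $n''=22$ are both even about $\theta=90^\circ$ [5], but they occupy wells of opposite $\kappa$. For $J''=0$, the first has $s=+1$ and the second has $s=-1$. **No excited level is dipole-coupled to both.** This holds for any excited electronic state, including $1A''$ and mixtures of $3A'$ and $4A'$.

Reference [5] applies $\Delta q=\pm1$ in both wells. In the obtuse well it finds $|d_z|=4.19$ D at $\theta=90^\circ$. The component $d_z$ is therefore even there and $\kappa'\kappa''=-1$, however the two electronic states are labeled. Equation (3) then requires $\Delta q=0$, so that

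$$S(q'=1\to n''=22,\ q''=0)=0. \tag{6}$$

This applies to the twenty lines of mean strength $4.1\times10^{-2}$ D² on which the recommendation of Ref. [5] rests. The rule used there for $n''=0$ is correct.

The allowed lines to $n''=22$ start from the $q'=0$ levels, which were not considered. For a constant TDM and no Coriolis mixing, $f_z$ is an even $J=0$ vibrational function. Equation (2) then becomes $S=17.6\ {\rm D}^2\times{\rm FCF}$, with the Franck–Condon factors (FCFs) already computed in Ref. [5].

The angular grids of Ref. [5] end at $90^\circ$, which suggests how nonzero values arose. Integrating over half the range with $\Delta q=\pm1$ amounts to replacing $d_z$ by $d_z\,{\rm sgn}(\cos\theta)$. For a harmonic antisymmetric stretch, this discontinuity gives the level with $2m+1$ quanta the weight $(2/\pi)\binom{2m}{m}4^{-m}/(2m+1)$. The term $m=3$ alone carries 0.50 D², comparable to the 0.82 D² of all twenty lines.

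Nuclear statistics adds a further restriction. If both K nuclei are in the same spin state, then $s=+1$ for ⁴⁰K and $s=-1$ for ³⁹K. Without hyperfine mixing of $s$, the polarized ⁴⁰K mixture of Ref. [3] cannot reach the $J''=0$ level of $n''=22$. A polarized ³⁹K mixture cannot reach that of $n''=0$. The target in Eq. (4) is available for both isotopes.

### B. Strength of the one-photon transition

Let $g_\eta$ be the normalized Gaussian of standard deviation $\eta$, representing the uncertainty of the well depth. We define

$$\Sigma_\eta=\sum_k g_\eta(\varepsilon_k)\frac{S_k}{Z_k},\qquad \rho_\eta=\sum_kg_\eta(\varepsilon_k). \tag{7}$$

Thus $\rho_\eta$ is the density of threshold levels, and $\Sigma_\eta/\rho_\eta$ is the weighted mean of $S_k/Z_k$. Let $\Sigma_{\eta,2}$ be the first sum with $\Phi$ replaced by $\Phi_2$.

Our main result, proved in Appendix B, is that for every $\eta>0$

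$$\Big|\Sigma_{\eta,2}-\int|d^{12}_\alpha\chi_0|^2\,g_\eta(\Delta-G)\,dQ\Big|\le\|\Phi_2\|^2\Big(\frac{c_1}{\pi\eta^2}+\frac{c_2}{4\sqrt{2\pi}\,\eta^3}+\frac{c_3}{6\pi\eta^4}\Big). \tag{8}$$

The constants are integrals over the ground-state function:

$$c_1=\frac{\|(H-E_0-G)\Phi_2\|}{\|\Phi_2\|},\quad c_2=\frac{\hbar^2\|(\nabla G\cdot\nabla+\frac12\nabla^2G)\Phi_2\|}{\|\Phi_2\|},\quad c_3=\frac{\hbar^2\||\nabla G|^2\Phi_2\|}{2\|\Phi_2\|}.$$

The effect of the permanent dipole moment is bounded by

$$\big|\Sigma_\eta^{1/2}-\Sigma_{\eta,2}^{1/2}\big|\le(2\pi\eta^2)^{-1/4}\Big(e^{-\Delta^2/4\eta^2}\|\Phi_1\|+\frac{\|(H-E_0)\Phi_1\|}{\sqrt{2e}\,\eta}\Big). \tag{9}$$

According to Eq. (8), threshold levels carry the strength of the $1A'\to2A'$ band at the geometries where $G=\Delta$. In a treatment with the surface $1A'$ alone, $\Phi_2$ is absent. Only the remainder bounded in Eq. (9) then survives.

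To see the size of the errors, take a harmonic ground state and a gap that varies linearly along a mode of frequency $\omega$. The band is then a Gaussian of variance $\sigma^2=\hbar|\nabla G|^2/2\omega$, and

$$c_2=\hbar\omega\sigma,\qquad c_3=\hbar\omega\sigma^2.$$

Because $\chi_0$ solves the one-surface equation, the residuals $(H-E_0-G)\Phi_2$ and $(H-E_0)\Phi_1$ contain only derivatives of the electronic factors, apart from the cutoff. Their relative size is at most of order $\hbar\omega$.

Suppose that $\eta\sim\sigma\ll\Delta$ and that the threshold lies within the band. All corrections then have relative order $\hbar\omega/\sigma$, which decreases with the nuclear mass as $m^{-1/4}$. The fraction of the band strength found in this window stays of order one, although $\Delta$ amounts to about twenty vibrational quanta.

Equation (5) also holds for the pump step of STIRAP, with $\Phi$ obtained by applying the TDM to a $3A'$ level confined to the core. The small $Z$ of long-range states [14] therefore weakens the pump and the one-photon transition by the same factor.

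### C. Estimates for NaK₂

Appendix C estimates the two molecular quantities in Eq. (8). A three-spin model gives $|\mathbf d^{12}|\simeq1.2$ D. We assign half of its square, 0.7 D², to the relevant axis. The gap is extrapolated from Table I in two ways. We evaluate each at the saddle point and at the global minimum, since $\chi_0$ extends over both.

The integral in Eq. (8) becomes $|d_\alpha^{12}|^2p_\eta$, where $p_\eta$ is a normalized Gaussian in $\Delta-G$ of variance $\sigma^2+\eta^2$. For a field amplitude $\mathcal E$, the root-mean-square Rabi frequency at a given $Z$ is estimated as

$$\hbar\Omega=\mathcal E\,|d^{12}_\alpha|\sqrt{Zp_\eta/3\rho_\eta}. \tag{10}$$

Cubic extrapolation of the 23 lowest levels of Ref. [5] gives 8 levels per cm⁻¹ at threshold. We use $\rho_\eta=30$ per cm⁻¹ to allow for anharmonicity and the second well. At 1 kW/cm², a dipole moment of 1 D corresponds to 437 MHz. Table II gives the results.

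**Table II.** Model estimates. $G$, $\sigma$ and $\eta$ are in cm⁻¹, and $p_\eta$ is in $10^{-4}$ per cm⁻¹. The ± entries are only the $c_2$ and $c_3$ terms of Eq. (8). The last column uses $\eta=100$ and 1 kW/cm².

| Gap model | Geometry | $G$ | $\sigma$ | $p_\eta$, $\eta=\sigma$ | $p_\eta$, $\eta=100$ | $\Omega/(2\pi\sqrt Z)$ (MHz) |
|---|---|---|---|---|---|---|
| Quadratic | Saddle point | 1890 | 220 | 12 ± 3 | 15 | 1.5 |
| Quadratic | Global minimum | 2200 | 170 | 12 ± 5 | 12 | 1.3 |
| Linear | Saddle point | 2460 | 410 | 5.0 ± 0.8 | 5.1 | 0.9 |
| Linear | Global minimum | 3100 | 410 | 1.1 ± 0.8 | 0.3 | 0.2 |

The bound (8) is informative for $\eta\gtrsim\sigma$. The column for $\eta=100$ cm⁻¹ relies on the usual reflection approximation.

The Stokes lines to $n''=0$ in Ref. [5] have a mean strength of $2.1\times10^{-4}$ D² and a density of about 5 per cm⁻¹. This amounts to $10^{-3}$ D² per cm⁻¹. In three of the four rows of Table II, the *complete* one-photon transition comes within a factor of three of this value for the Stokes step alone.

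A mean strength would be of little use if it were carried by rare, long-lived levels of the upper cone. Equation (8) does not exclude this, but a Landau–Zener estimate speaks against it. With the parameters of Appendix C, a trajectory with pseudorotational angular momentum $\ell\hbar$ changes sheets with probability $\exp(-0.07\ell^2)$ per passage. This exceeds 0.7 for $|\ell|\le2$, so the strength should be shared among many levels.

## IV. Experimental feasibility

The transition lies between 4.8 and 5.3 μm, within the range of quantum cascade lasers. The minimum of $1A''$ lies about 3600 cm⁻¹ above threshold [3], and that of $3A'$ about 5100 cm⁻¹ above it [5]. One such photon can excite neither state.

This matters because the PA features in the preprint version of Ref. [3] are 0.04–2.5 GHz wide. The strongest Stokes lines to $n''=0$ give Rabi frequencies of only about 14 MHz at 1 kW/cm². If the observed widths are due to decay, STIRAP at this intensity is overdamped. The one-photon scheme involves no such level.

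Let the weakly bound state decay at a rate $\gamma<2\Omega$, and put $\tilde\Omega=(\Omega^2-\gamma^2/4)^{1/2}$. A resonant pulse of duration $\pi/\tilde\Omega$ transfers the fraction

$$(\Omega/\tilde\Omega)^2e^{-\pi\gamma/2\tilde\Omega}\simeq1-\frac{\pi\gamma}{2\Omega}. \tag{11}$$

The laser itself contributes to $\gamma$ by exciting the complex into the $1A'/2A'$ continuum. Spreading $|\mathbf d^{12}|^2$ over 1000 cm⁻¹, the golden rule gives about $3\times10^4Z$ s⁻¹ at 1 kW/cm². The resulting loss in Eq. (11) is at most about $0.03\sqrt Z$ for the entries of Table II, and it falls as the square root of the intensity.

For an illustrative $Z=10^{-2}$, the pulse lasts 3–25 μs and this loss is below 1%. The field-free decay of the initial state must be added. The Rabi frequency must also stay below the binding energy divided by $\hbar$. For $s=+1$, a microwave pulse then connects the $J=1$ target to $J=0$.

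These figures are averages and do not guarantee the strength at a particular Feshbach resonance. They also neglect the spin couplings that make the resonances tunable. The least certain input is $\mathbf d^{12}$. A value ten times smaller would require a pulse ten times longer at the same intensity.

## V. Conclusion

The conical intersection changes the prospects for forming NaK₂ in two ways. First, it gives the lowest levels of the two wells opposite exchange symmetry. The Stokes lines previously recommended for the local minimum vanish and must be replaced by lines with $\Delta q=0$.

Second, it allows the whole transfer from threshold to the lowest vibrational level to be driven by one mid-infrared photon. Equations (5), (8) and (9) determine the mean strength of this transition, with a controlled error, from quantities near the equilibrium geometry. No scattering calculation is needed.

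Our model estimates indicate transfer within tens of microseconds at moderate intensity. Making them quantitative requires an *ab initio* calculation of $G$ and $\mathbf d^{12}$ over the ground vibrational function. The derivation applies equally to other alkali trimers whose threshold falls within the $1A'\to2A'$ band.

## Appendix

### A. Proof of the sum rule

We work at $J=0$, even parity and fixed $s$. On the square-integrable functions over the open set $\{w>0\}$, define

$$K=w^{1/2}(E-H)^{-1}w^{1/2}.$$

The resolvent exists because $E$ lies below the continuum and is not an eigenvalue. The operator $K$ is self-adjoint. It is compact by Rellich's theorem, since the resolvent maps into the Sobolev space $H^2$ and $w$ has compact support.

The operator $K$ has no null vector. Indeed, if $Kf=0$, then $\psi=(E-H)^{-1}w^{1/2}f$ vanishes on $\{w>0\}$. Since $H$ is local, $w^{1/2}f=(E-H)\psi$ vanishes there too, and so $f=0$.

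It follows that $K$ has a complete orthonormal set of eigenvectors $e_k$ with nonzero eigenvalues, which we write as $1/\varepsilon_k$. The function $\psi_k=(E-H)^{-1}w^{1/2}e_k$ satisfies

$$(H+\varepsilon_kw-E)\psi_k=w^{1/2}(\varepsilon_kK-1)e_k=0.$$

Conversely, a bound state of $H+\varepsilon w$ at $E$ obeys $\Psi=\varepsilon(E-H)^{-1}w\Psi$, so $w^{1/2}\Psi$ is an eigenvector of $K$. The $\varepsilon_k$ are therefore exactly the shifts of Section II C. Normalization gives $w^{1/2}\Psi_k=Z_k^{1/2}e_k$, where degenerate states are chosen orthogonal with weight $w$. Since $\Phi$ is supported where $w=1$,

$$S_k/Z_k=|\langle e_k|\Phi\rangle|^2. \tag{A1}$$

Now introduce the self-adjoint operator $A=E-K^{-1}$, with $Ae_k=(E-\varepsilon_k)e_k$. For a smooth function $U$ supported in the core, $(E-H)U$ is also supported there. Hence $K(E-H)U=U$, that is,

$$AU=HU. \tag{A2}$$

Repeated use of Eq. (A2) gives $(E-A)^n\Phi=(E-H)^n\Phi$. Expanding in the $e_k$ and using Eq. (A1) yields Eq. (5).

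### B. Proof of the error bounds

By Eq. (A1), $\Sigma_{\eta,2}=\langle\Phi_2|g_\eta(E-A)|\Phi_2\rangle$. In Fourier form,

$$\Sigma_{\eta,2}=\frac1{2\pi}\int e^{iEt-\eta^2t^2/2}\,C(t)\,dt,\qquad C(t)=\langle\Phi_2|e^{-itA}\Phi_2\rangle. \tag{B1}$$

We compare $e^{-itA}\Phi_2$ with $U(t)=e^{-it(E_0+G)}\Phi_2$. This function is smooth and stays in the core, so Eq. (A2) applies. Differentiating the phase gives

$$(A-E_0-G)U(t)=e^{-it(E_0+G)}\Big[(H-E_0-G)+it\hbar^2\big(\nabla G\cdot\nabla+\tfrac12\nabla^2G\big)+\tfrac12t^2\hbar^2|\nabla G|^2\Big]\Phi_2 .$$

Its norm is at most $\|\Phi_2\|(c_1+c_2|t|+c_3t^2)$. Duhamel's formula,

$$e^{-itA}\Phi_2-U(t)=-i\int_0^te^{-i(t-t')A}(A-E_0-G)U(t')\,dt',$$

then implies

$$\|e^{-itA}\Phi_2-U(t)\|\le\|\Phi_2\|\big(c_1|t|+\tfrac12c_2t^2+\tfrac13c_3|t|^3\big).$$

Write $C(t)=\langle e^{itA/2}\Phi_2|e^{-itA/2}\Phi_2\rangle$ and replace the two vectors in turn by $U(-t/2)$ and $U(t/2)$. All four vectors have norm $\|\Phi_2\|$, so

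$$\Big|C(t)-\int|\Phi_2|^2e^{-it(E_0+G)}dQ\Big|\le\|\Phi_2\|^2\big(c_1|t|+\tfrac14c_2t^2+\tfrac1{12}c_3|t|^3\big).$$

The integrals of $|t|$, $t^2$ and $|t|^3$ against $e^{-\eta^2t^2/2}$ are $2/\eta^2$, $\sqrt{2\pi}/\eta^3$ and $4/\eta^4$. Inserting them in Eq. (B1) proves Eq. (8).

For Eq. (9), let $h=g_\eta^{1/2}$, so that $\Sigma_\eta^{1/2}=\|h(E-A)\Phi\|$. By the triangle inequality, the left side of Eq. (9) is at most $\|h(E-A)\Phi_1\|$. The largest slope of $h$ is $L=h(0)/(\sqrt{2e}\,\eta)$, which gives $h(E-\lambda)\le h(\Delta)+L|\lambda-E_0|$ for all real $\lambda$. The spectral theorem and Eq. (A2) now yield

$$\|h(E-A)\Phi_1\|\le h(\Delta)\|\Phi_1\|+L\|(H-E_0)\Phi_1\|,$$

which is Eq. (9).

### C. Models for the gap and the TDM

*Gap.* We measure the distortion from the lowest point of the seam, in a.u., by

$$\xi=\tfrac12(r_{\rm NaK_1}+r_{\rm NaK_2})-r+1.10,\qquad \zeta=\tfrac{\sqrt3}2(r_{\rm NaK_2}-r_{\rm NaK_1}).$$

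The saddle point has $\xi=1.30$, and the local minimum has $\xi=-2.22$. Parabolas through the points of Table I are, in cm⁻¹,

$$V_{A_1}=38+814(1-\xi/1.30)^2,\qquad V_{B_2}=140+712(1+\xi/2.22)^2.$$

Their difference is $1894\,\xi-337\,\xi^2$. This is the quadratic model, and its first term is the linear model. Away from $C_{2v}$ we replace $\xi$ by $(\xi^2+\zeta^2)^{1/2}$, as for a circular cone. This distance is 1.64 at the global minimum.

At the saddle point, $\partial\xi/\partial r=-0.757$ and $\partial\xi/\partial R=0.874$. The Jacobi reduced masses, 19.48 u and 17.75 u, then give an effective mass of 13.8 u. The curvature of $V_{A_1}$ yields $\hbar\omega=92$ cm⁻¹ and a zero-point amplitude of 0.218 a.u. Multiplying this amplitude by the slope of the gap gives $\sigma$ in Table II.

*TDM.* We use the London, or diatomics-in-molecules, description [15], in which $1A'$ and $2A'$ span the doublet space of three valence spins. In this plane, the states with Na–K₁ or Na–K₂ paired in a singlet lie at $\pm60^\circ$ to the state with a K–K singlet. Let $P_1,P_2$ project onto them, and let $\hat n_1,\hat n_2$ be the bond directions.

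We keep only the dipole moment $d_0=2.72$ D of singlet NaK [16], so that $\boldsymbol\mu=d_0(\hat n_1P_1+\hat n_2P_2)$. This neglects three-body terms and the dependence on bond length. If $\phi_1$ lies at the angle $\beta$ and $\phi_2$ at $\beta+90^\circ$, then

$$\mathbf d^{12}=\tfrac12d_0\big[\sin(120^\circ-2\beta)\,\hat n_1-\sin(120^\circ+2\beta)\,\hat n_2\big].$$

For a bond angle $\vartheta$, the components along and across the bisector are $\frac12d_0\sin2\beta\cos(\vartheta/2)$ and $\frac{\sqrt3}2d_0\cos2\beta\sin(\vartheta/2)$. At $\vartheta=60^\circ$ the modulus equals $\sqrt3\,d_0/4$ for every mixing angle. At the equilibrium angle of $58.8^\circ$ it lies between 1.15 and 1.19 D. For the circular cone, $|\tan2\beta|=|\zeta/\xi|$, so the two components are nearly equal at the global minimum.
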